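# A short direct proof of the large model theorem for dynamic concurrent programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attie's large model theorem says that a concurrent program composed of two-process programs inherits their nexttime-free ACTL specifications, even when new pairs are added at run time. The original proof develops a theory of static programs and reduces the dynamic case to it. We prove the dynamic theorem directly, under the same hypotheses, with one lemma and one structural induction. The lemma shows that if a pair starves on a fair run, then the pair and the stopped processes it permanently waits for form a supercycle. The static theorem is a special case.

## 1. Previous results and what is new

Attie and Emerson [1] introduced pairwise synthesis. They proved a large model theorem for a fixed set of similar processes, covering propositional invariants and leads-to properties. Attie developed the method further in [2]. The general theorem allows dissimilar processes, nested temporal operators and run-time creation. It is Theorem 20 of [3], and its static version is Theorem 11 there. A journal version of [3] appeared as [4].

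I know of no simpler proof of the general theorem than the one in [3]. All numbering and comparisons below refer to that text, since I could consult only the abstracts of [2] and [4].

The proof in [3] draws on fifteen earlier numbered statements. It sets up projections onto arbitrary subsystems, proves deadlock freedom, and proves a progress lemma for static programs. To obtain progress for a dynamic program, it extracts a static subprogram from a run and applies the static lemma to it.

**What is new here is the proof.** We identify one set of processes, the set $C$ of Section 4, and show that starvation makes it a supercycle of the original program. This removes the reduction to static programs, together with the subsystems and projection theory it needs. The two until operators are then handled by a single invariant. No external result is used.

The model, the hypotheses and the notion of supercycle come from [1, 3]; see [5] for later work on supercycles. From Lemma 10 of [3] I take the distinction between processes that move finitely and infinitely often, and the way the fairness and pair-liveness assumptions apply to them. The unfolding of until is standard [6], as are the ideas that universal formulas transfer along simulations [7] and that nexttime-free formulas ignore stuttering [8].

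Sections 2 and 3 restate the definitions and the theorem. The whole proof is Section 4.

## 2. Definitions

### Pair-programs

Each process has its own atomic propositions. Its *local states* are valuations of these propositions, and are joined by directed *arcs*. An arc is *current* if it starts at the process's present local state.

A *pair-program* for an unordered pair $e=\{k,\ell\}$ has shared variables that belong to no other pair. Its states consist of a local state of $k$, a local state of $\ell$, and values for these variables. Some states are initial. The pair-program labels each arc of $k$ and $\ell$ with a list of guarded commands $B\to A$, where $B$ is a predicate on its states and $A$ is an assignment to its variables.

We say that $\ell$ *blocks* an arc of $k$ if the arc is current and all its guards in this pair-program are false. A current arc that is not blocked can be executed: $k$ performs one assignment whose guard is true and goes to the target of the arc. This is a *$k$-transition*. The same definitions apply with $k$ and $\ell$ exchanged. Write $M_e$ for the resulting transition system [3, Def. 3].

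### The composed program

A *configuration* $s$ has a finite set of *active* pairs. For each active pair $e$, it records a specification $\mathit{spec}_e$, a pair-program, and a state $s|e$ of $M_e$. Active pairs that share a process give it the same local states and arcs, and agree on its present local state. The two members of an active pair are *neighbours*.

In an initial configuration, every $s|e$ is initial in $M_e$. There are two kinds of step [3, Defs. 14–17].

- **A move of $k$.** Process $k$ chooses a current arc that no neighbour blocks, and executes it simultaneously in all active pairs containing $k$. Nothing else changes. We call $k$ *enabled* if it has such an arc.
- **A creation.** One new pair becomes active, in a reachable state of its pair-program that agrees with the existing processes. The pairs already active do not change.

The rule saying which creations are allowed is arbitrary. A program without creations is *static*. A *run* is a maximal path that starts at a reachable configuration.

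### Formulas

The specification $\mathit{spec}_e$ is a formula of $\mathrm{ACTL}^-$:

$$f ::= \mathit{true}\mid \mathit{false}\mid p\mid\neg p\mid f\wedge f\mid f\vee f\mid \mathsf A[f\,\mathsf U\,f]\mid \mathsf A[f\,\mathsf W\,f],$$

where $p$ is an atomic proposition of a member of $e$.

A path satisfies the weak until $g\,\mathsf W\,h$ if $g$ holds at every position before the first one where $h$ holds, or at every position if $h$ never holds. It satisfies $g\,\mathsf U\,h$ if, in addition, $h$ holds somewhere. We write $\mathsf{AF}h$ for $\mathsf A[\mathit{true}\,\mathsf U\,h]$.

In $M_e$, the quantifier $\mathsf A$ ranges over all maximal paths, and we write $\models$. In the composed program it ranges over fair runs, defined next, and we write $\models_\Phi$.

### Fairness

An active pair $e$ is *pending* in $s$ if $s|e\models\neg h\wedge\mathsf{AF}h$ for some subformula $h$ of $\mathit{spec}_e$.

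A local state of $k$ is *sometimes-blocking* if, for some neighbour $\ell$, it occurs in a reachable state of $M_{\{k,\ell\}}$ in which $k$ blocks an arc of $\ell$.

"At all large times" means at all but finitely many positions of the run. A run is *fair* if it satisfies the following conditions [3, Defs. 8, 10, 21–23].

- **(F1)** If a process is enabled and in a sometimes-blocking state at all large times, then it moves infinitely often.
- **(F2)** If $e$ is pending at all large times, and some member of $e$ is enabled at all large times, then some member of $e$ moves infinitely often.
- **(F3)** The run contains infinitely many moves.

### Waiting and supercycles

In a configuration $s$, process $k$ *waits for* $\ell$ if $\ell$ blocks an arc of $k$. Let $R_e(s)$ be the smallest set of processes that contains both members of $e$ and contains every process for which one of its members waits. For $e=\{i,j\}$, this is $\{i,j\}\cup\mathit{Wt}_{ij}(s)$ in the notation of [3].

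A *supercycle* in $s$ is a nonempty set $C$ of processes such that every current arc of every member of $C$ is blocked by a member of $C$.

In [3, Def. 19] a supercycle is a bipartite graph of processes and arcs. The two forms are equivalent. The process vertices of such a graph form a set $C$ as above. Conversely, $C$ gives such a graph when we add its current arcs and the wait-for edges among these vertices.

## 3. The theorem

The hypotheses are supercycle-freedom and the two clauses of the liveness condition [3, Def. 24].

- **(S)** No reachable configuration has a supercycle.
- **(L1)** Let $k$ and $\ell$ be neighbours in a reachable configuration. On any infinite path of $\ell$-transitions from a reachable state of $M_{\{k,\ell\}}$, there are only finitely many positions at which $\ell$ blocks an arc of $k$.
- **(L2)** Let $e$ be pending in a reachable configuration $s$. There is a finite set $Z$ such that $R_e(t)\subseteq Z$ for every $t$ reachable from $s$ along a path on which $e$ is always pending.

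**Theorem (large model theorem).** *Assume (S), (L1) and (L2). Let $e$ be active in a reachable configuration $s$, and let $f$ be a subformula of $\mathit{spec}_e$, possibly $\mathit{spec}_e$ itself. Then*

$$s|e\models f\quad\Longrightarrow\quad s\models_\Phi f.$$

## 4. Proof

The definition of a step gives the following.

> **(P)** A move of $k\in e$ acts on the state of an active pair $e$ as a $k$-transition of $M_e$. Every other step leaves that state unchanged.

Each pair starts in a reachable state of its pair-program. By (P), all pair states of a reachable configuration are therefore reachable.

Also, every run with an active pair is infinite. In a last configuration no process would be enabled, so its processes would form a supercycle, contrary to (S).

**Lemma.** *If $e$ is pending throughout a fair run $s_0s_1\cdots$, then some member of $e$ moves infinitely often.*

*Proof.* Say that a process *stops* if it moves only finitely often, and suppose that both members of $e$ stop. By (L2), all the sets $R_n=R_e(s_n)$ lie in one finite set $Z$. Put

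$$C=\{k : k\text{ stops, and }k\in R_n\text{ for all large }n\}.$$

Then $e\subseteq C\subseteq Z$. Let $k\in C$, and let $a$ be an arc leaving the final local state of $k$. We claim that some member of $C$ blocks $a$ at all large times.

1. *The arc $a$ is blocked infinitely often.* Otherwise $k$ is enabled at all large times. If $k\in e$, this contradicts (F2). If $k\notin e$, then for all large $n$ some process waits for $k$ in $s_n$, because $k\in R_n$. The pair state that witnesses this is reachable, so $k$ is in a sometimes-blocking state. This contradicts (F1).

2. *One process $\ell$ blocks $a$ infinitely often.* For large $n$ we have $k\in R_n$, so every process that blocks $a$ in $s_n$ lies in $R_n\subseteq Z$. Since $Z$ is finite, one of these processes recurs infinitely often.

3. *This $\ell$ stops.* Suppose not, and take a time when $\{k,\ell\}$ is active and $k$ has finished moving. By (P), the later moves of $\ell$ trace an infinite path of $\ell$-transitions from a reachable state of $M_{\{k,\ell\}}$. Each position of this path lasts for finitely many steps of the run. So $\ell$ blocks $a$ at infinitely many of its positions, contrary to (L1).

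4. *This $\ell$ blocks $a$ at all large times, and $\ell\in C$.* Since $k$ and $\ell$ both stop, the state of their pair is eventually constant, by (P). So the blocking found in step 2 holds at all large times. As $k\in R_n$ for all large $n$, the same is true of $\ell$.

This proves the claim. Since $C$ is finite, there is a time $N$ after which no member of $C$ moves and no pair inside $C$ is created. From then on, blocking among members of $C$ does not change. By the claim, $C$ is a supercycle in $s_N$, contrary to (S). ∎

*Proof of the theorem.* Fix $e$, its pair-program and its specification. We use induction on $f$, for all reachable configurations $s$ containing them. Constants and literals have the same value in $s$ and $s|e$. The cases $\wedge$ and $\vee$ follow at once from the induction hypothesis.

Let $f$ be $\mathsf A[g\,\mathsf U\,h]$ or $\mathsf A[g\,\mathsf W\,h]$. In either case, every state $x$ of $M_e$ has the following property:

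$$\text{if }x\models f\text{ and }x\not\models h,\text{ then }x\models g\text{ and every successor of }x\text{ satisfies }f.\tag{$*$}$$

For the first conclusion, consider any maximal path from $x$. For the second, prefix $x$ to any maximal path from the successor.

Suppose $s|e\models f$. Let $s_0s_1\cdots$ be a fair run from $s$, and put $x_n=s_n|e$. Let $m$ be the first index with $x_m\models h$, or $m=\infty$ if there is none. By (P), each $x_{n+1}$ equals $x_n$ or is a successor of it. So $(*)$ gives

$$x_n\models f\wedge g\qquad\text{for all }n<m.$$

By the induction hypothesis, $s_n\models_\Phi g$ for all $n<m$, and $s_m\models_\Phi h$ if $m$ is finite. Thus the run satisfies $g\,\mathsf W\,h$, and it satisfies $g\,\mathsf U\,h$ if $m$ is finite.

It remains to exclude $m=\infty$ when $f=\mathsf A[g\,\mathsf U\,h]$. In that case every $x_n$ satisfies $\neg h\wedge\mathsf{AF}h$, so $e$ is pending throughout the run. By the lemma and (P), the moves of the members of $e$ trace an infinite path of $M_e$ from $x_0$ on which $h$ never holds. This contradicts $x_0\models f$. ∎

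## 5. Consequences

**Corollary (static programs; Theorem 11 and Corollary 12 of [3]).** *For a static program, the theorem holds under (S) and (L1) alone, with fairness defined by (F1) and (F2). In particular, if each pair-program satisfies its specification in its initial states, then the composed program fairly satisfies all the specifications in its initial configurations.*

*Proof.* Condition (L2) holds with $Z$ the set of all processes. Condition (F3) is automatic, because runs are infinite and every step is a move. Apply the theorem, taking $f=\mathit{spec}_e$ for the last assertion. ∎

The proof in Section 4 uses less than the theorem assumes. It remains valid, unchanged, under all of the following weakenings.

- Creation fairness (F3) can be dropped, since it was never used.
- The bound in (L2) may depend on the run. It suffices that $\bigcup_n R_e(s_n)$ be finite on each fair run throughout which $e$ is pending.
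- Condition (F1) is needed only for processes that actually block a neighbour at all large times.

The proof also places no finiteness condition on the states or arcs of a process.

## 6. Comparison with the original proof

| Task | In [3] | Here |
|---|---|---|
| Relate runs to pair-programs | Block decompositions and projection onto arbitrary subsystems (statements 1–4, 13–15) | The one-step observation (P) |
| Use supercycle-freedom | Enabledness and deadlock-freedom results (statements 7–9, 17–18) | The definition of a supercycle, applied twice |
| Prove progress | Static Lemma 10, then a reduction to it in Lemma 19 | One lemma about the given run |
| Transfer formulas | Separate arguments for the two untils in Theorem 11, then an adaptation to creation | One case, covering both untils and both kinds of program |

The main saving is the removal of the reduction in Lemma 19 of [3]. That reduction has three steps that need more justification than the text gives.

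1. It chooses a time whose waiting set contains all later waiting sets. Boundedness alone does not give such a time, since a bounded sequence of sets can alternate between incomparable values.
2. It applies the static progress lemma to a subprogram, so it needs (S) for that subprogram. Deleting pairs deletes guards, which can make new states reachable.
3. It applies a statement about fair paths to a projected run, so it needs that projection to be fair.

None of these obligations arises in Section 4. The set $C$ is defined whether or not the waiting sets converge. Fairness is applied only to the given run, and (S) only to configurations on that run.

The paper [3] also gives sufficient conditions for hypothesis (S) and a low-atomicity implementation of the composed program. Those are separate results, and are neither used nor reproved here.
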